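\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\alph*),itemsep=1pt}

\newcommand{\D}{\mathsf{D}^2}
\newcommand{\IF}{\mathsf{IF}^2}
\newcommand{\FO}{\mathsf{FO}^2}
\newcommand{\FOC}{\mathsf{FOC}^2}
\newcommand{\ESO}{\mathsf{ESO}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\NEEXP}{\mathsf{2NEXP}}
\newcommand{\coNEXP}{\mathsf{coNEXP}}
\newcommand{\Sat}{\textsc{Sat}}
\newcommand{\FinSat}{\textsc{FinSat}}
\newcommand{\Tame}{\mathrm{Tame}}
\newcommand{\dep}{\mathord{=}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mB}{\mathfrak{B}}
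\newcommand{\Z}{\mathbb{Z}}

\title{A Dichotomy between Two-Variable Dependence Logic\\ and Independence-Friendly Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Satisfiability is $\NEXP$-complete for two-variable dependence logic $\D$ and undecidable for two-variable independence-friendly logic $\IF$. We determine where the change happens. For a set $\Psi$ of two-variable first-order formulas, let $\D[\Psi]$ extend $\D$ by slashed quantifiers whose scopes come from $\Psi$. We prove that $\D[\Psi]$ is decidable if and only if every formula in $\Psi$ has a symmetry property that we call tameness. Tameness is itself decidable. Finitely many tame scopes give a $\NEXP$-complete logic, and all of them together give a $\NEEXP$-complete one. One occurrence of any other scope makes satisfiability and finite satisfiability undecidable.

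We also show that $\IF$ is undecidable with one slashed quantifier, one binary relation and no equality. Finally, we prove that validity for $\D$ and for $\IF$ is many-one equivalent to validity for full second-order logic.

\medskip\noindent\textbf{Keywords:} dependence logic, independence-friendly logic, two-variable logic, satisfiability, validity, expressivity, dichotomy
\end{abstract}

\section{Introduction}

\subsection{What does a slash add?}

Consider the statement
\begin{center}
\emph{``Every committee has a day that suits all of its members.''}
\end{center}
Its obvious first-order formalization has three variables. In independence-friendly logic \cite{HS89,Hod97} two are enough:
\[
\forall x\forall y\,\big(\mathrm{member}(x,y)\to\exists x/\{y\}\;\mathrm{suits}(x,y)\big).
\]
The slashed quantifier replaces the committee by a day, and it has to do so without looking at the member. If we change its scope from $\mathrm{suits}(x,y)$ to $x=y$, the sentence says that no committee has two members. With that scope the slashed quantifier is the dependence atom $\dep(x,y)$ of dependence logic \cite{Vaa07}. So the two logics differ in what may stand behind a slash. We ask which scopes are harmless for the satisfiability problem.

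\subsection{Two-variable logic}

Two-variable first-order logic $\FO$ is decidable \cite{Mor75} and in fact $\NEXP$-complete \cite{GKV97}, and so is its extension $\FOC$ by counting quantifiers \cite{PH05}. Kontinen, Kuusisto, Lohmann and Virtema \cite{KKLV11}, see also Lohmann's thesis \cite[Chapter~6]{Loh12}, proved that satisfiability and finite satisfiability are $\NEXP$-complete for $\D$ and undecidable for $\IF$. They concluded that $\IF$ is the more expressive logic. Their upper bound is a translation into $\ESO(\FOC)$, the $\FOC$ sentences prefixed by existential relation quantifiers. Their lower bound needs just one scope besides $x=y$, namely $V(y,x)\vee H(y,x)$.

Kontinen, Kuusisto and Virtema \cite{KKV16} extended the upper bound to every finite set of atoms definable in $\ESO(\FOC)$. This is a sufficient condition for decidability, and no matching necessary condition seems to be known. The thesis ends by asking for the complexity of validity for $\D$ and $\IF$. In \cite{KKV16} validity for $\D$ was shown to be undecidable, but its degree was not determined.

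Sevenster \cite{Sev14} and Barbero \cite{Bar16} classified fragments of independence-friendly logic by their quantifier patterns. Those classifications concern data complexity, and they forbid the reuse of variables on which two-variable logic depends.

\subsection{Results}

Let $\D[\Psi]$ be $\D$ together with the formulas $\exists x/\{y\}\,\psi$ for $\psi$ in a set $\Psi\subseteq\FO$. In Section~\ref{sec:tame} we divide all scopes $\psi$ into \emph{tame} and \emph{wild} ones. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Psi$ be any set of $\FO$ formulas.
\begin{enumerate}
\item If all formulas in $\Psi$ are tame, then $\D[\Psi]\le\ESO(\FOC)$, and satisfiability and finite satisfiability for $\D[\Psi]$ are in $\NEEXP$. They are $\NEXP$-complete if $\Psi$ is finite, and $\NEEXP$-complete if $\Psi$ is the set of all tame formulas.
\item If $\Psi$ contains a wild formula, then satisfiability is $\Pi^0_1$-complete and finite satisfiability is $\Sigma^0_1$-complete, already for sentences with one slashed quantifier. Moreover $\D[\Psi]\not\le\ESO(\FOC)$, even in the finite.
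\item Deciding whether a formula is tame is $\coNEXP$-complete.
\end{enumerate}
\end{theorem}

The complexity results of \cite{KKLV11,Loh12} are the cases $\Psi=\emptyset$ and $\Psi=\{V(y,x)\vee H(y,x)\}$. The theorem also shows that for these logics the sufficient condition of \cite{KKV16} is necessary. Part c) is Theorem~\ref{thm:char}, part b) is Theorem~\ref{thm:wild}, and part a) consists of Theorems~\ref{thm:upper} and~\ref{thm:lower}. If arbitrary $\IF$ formulas are admitted as scopes, then no decidable criterion exists (Remark~\ref{rem:nested}).

In Section~\ref{sec:noeq} we remove equality from the undecidability theorem. Equality-free $\IF$ is undecidable exactly when the vocabulary has a binary symbol, and one slashed quantifier is enough (Theorem~\ref{thm:noeq}).

In Section~\ref{sec:val} we answer the question about validity. For $\D$, for $\IF$ and for every logic $\D[\Psi]$ it is exactly as hard as validity in full second-order logic (Theorem~\ref{thm:val}).

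\section{Preliminaries}

\subsection{The logics}

Vocabularies are relational. In two-variable logics all symbols are unary or binary. A \emph{team} of a structure $\mA$ is a set $X\subseteq A\times A$ of values for $(x,y)$. For any binary relation $X$ we call $X[a]=\{b\mid(a,b)\in X\}$ the \emph{row} of $a$.

\begin{definition}[Team semantics, \cite{Hod97,Vaa07}]
Formulas are in negation normal form. A team $X$ satisfies
\begin{itemize}[itemsep=0pt]
\item a first-order literal iff all its pairs do;
\item $\dep(x,y)$ iff each row of $X$ has at most one element, and the \emph{constancy atom} $\dep(x)$ iff at most one row is nonempty;
\item $\phi\wedge\chi$ iff it satisfies both, and $\phi\vee\chi$ iff $X=Y\cup Z$ for teams $Y$ satisfying $\phi$ and $Z$ satisfying $\chi$;
\item $\forall x\,\phi$ iff $\{(c,b)\mid(a,b)\in X,\ c\in A\}$ satisfies $\phi$;
\item $\exists x\,\phi$ iff $\{(F(a,b),b)\mid(a,b)\in X\}$ satisfies $\phi$ for some $F\colon X\to A$.
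\end{itemize}
For $\exists x/W\,\phi$ the function $F$ must not depend on the variables in $W$. The clauses with $x$ and $y$ interchanged are analogous. The logic $\D$ has no slashed quantifiers and $\IF$ has no dependence atoms.
\end{definition}

We use the following standard facts \cite[Chapters~3 and~6]{Loh12}. Satisfaction is preserved under subteams (\emph{downward closure}). A team satisfies a first-order formula iff all its pairs do. A sentence is true iff some nonempty team satisfies it, iff every team does. Hence a disjunction of sentences has its classical meaning. For first-order $\alpha$ we write $\alpha\to\phi$ for $\neg\alpha\vee\phi$. It holds in $X$ iff the pairs of $X$ that satisfy $\alpha$ form a team satisfying $\phi$.

Negated dependence atoms hold only in the empty team, and slashes on universal quantifiers have no effect, so we omit both. The formula $\exists x/\{x\}\,\phi$ is equivalent to $\exists x\,\phi$ by downward closure, and $\exists x/\{x,y\}\,\phi$ is equivalent to $\exists x\,(\dep(x)\wedge\phi)$. Thus the only constructs that take $\IF$ beyond $\D$ are $\exists x/\{y\}$ and its mirror image.

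\begin{definition}[{$\D[\Psi]$}]
A \emph{scope} is a formula $\psi(x,y)\in\FO$. For a set $\Psi$ of scopes, $\D[\Psi]$ extends $\D$ by the formulas $\exists x/\{y\}\,\psi(x,y)$ and $\exists y/\{x\}\,\psi(y,x)$ for $\psi\in\Psi$. Outside of these formulas any relation symbols may be used.

In a structure $\mA$ let $\psi[a]=\{b\mid\mA\models\psi(a,b)\}$. A set $Y\subseteq A$ is \emph{covered} (by $\psi$) if $Y\subseteq\psi[a]$ for some $a\in A$.
\end{definition}

A team satisfies $\exists x/\{y\}\,\psi$ iff all its rows are covered. In particular, the sentence
\begin{equation}\label{eq:sigma}
\sigma_\psi:=\forall x\forall y\,\big(R(x,y)\to\exists x/\{y\}\,\psi(x,y)\big)
\end{equation}
says that all rows of $R$ are covered. Since dependence atoms are definable in $\IF$, we have $\D\le\D[\Psi]\le\IF\le\ESO$ by effective translations. Here $\le$ compares the expressive power of sentences and $\ESO$ is existential second-order logic. The input of $\Sat(\mathcal L)$ and $\FinSat(\mathcal L)$ is always assumed to be a sentence of $\mathcal L$.

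\subsection{Known results}

A \emph{tiling} by a finite set $T$ of Wang tiles places a tile on each point so that neighbouring tiles match. It is \emph{periodic} if it comes from a tiling of a torus $\Z_m^2$. By compactness, $T$ tiles $\Z^2$ iff it tiles $\mathbb N^2$.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item Every satisfiable $\FO$ sentence has a finite model, and $\Sat(\FO)$ is $\NEXP$-complete \cite{Mor75,GKV97}. Both $\Sat(\FOC)$ and $\FinSat(\FOC)$ are in $\NEXP$ \cite{PH05}.
\item The existence of a tiling of $\Z^2$ is $\Pi^0_1$-complete \cite{Ber66}, and that of a periodic tiling is $\Sigma^0_1$-complete \cite{GK72}.
\item Given $T$ and tiles $t_0,\dots,t_{n-1}$, it is $\NEEXP$-hard to decide whether the torus $\Z_N^2$ with $N=2^{2^n}$ has a tiling with $t_i$ at $(i,0)$ for all $i<n$ \cite[Section~6.1]{BGG97}.
\item Equality-free first-order logic with unary relation symbols and unary function symbols has the finite model property and is decidable (L\"ob and Gurevich, see \cite[Section~6.2]{BGG97}).
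\item Validity in second-order logic is many-one reducible to validity of $\ESO$ sentences \cite{Hin55}, and it is $\Pi_2$-complete in the L\'evy hierarchy of set theory \cite{Vaa01}.
\end{enumerate}
\end{theorem}

\section{Tame and wild scopes}\label{sec:tame}

\begin{definition}[Tameness]
A scope $\psi$ is \emph{tame} if there is a number $N$ with the following property. Every structure has a partition into at most $N$ parts such that each permutation that maps every part onto itself maps covered sets to covered sets. Otherwise $\psi$ is \emph{wild}. The set of all tame scopes is denoted by $\Tame$.
\end{definition}

\begin{example}
The scopes $x=y$, $x\ne y$ and $P(x)\leftrightarrow P(y)$ are tame. The scopes $E(x,y)$ and $V(y,x)\vee H(y,x)$ are wild. A binary atom does not by itself make a scope wild. For
\[
x\neq y\wedge\neg P(y)\wedge\big(\neg P(x)\vee E(x,y)\big)
\]
the covered sets are the proper subsets of $A\setminus P$ and possibly $A\setminus P$ itself, so this scope is tame. It becomes wild if $\neg P(y)$ is deleted.
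\end{example}

We now derive a criterion that can be tested. Kings and the copying of other elements are tools from the proof of the small model property of $\FO$ \cite{GKV97}. Fix a scope $\psi$, and consider structures over its vocabulary.

\begin{definition}
Let $\Gamma$ consist of all atoms $P(x)$ and $E(x,x)$ over this vocabulary and all subformulas of $\psi$ that begin with a quantifier. In the latter we interchange $x$ and $y$ if necessary, so that only $x$ can be free. The \emph{colour} of an element is the set of formulas in $\Gamma$ that it satisfies. A \emph{king} is an element whose colour no other element has.

If $a$ is a king, let $\core(a)=\psi[a]$. Otherwise let
\[
\core(a)=\{b\in\psi[a]\mid b=a,\text{ or }\psi(a,b')\text{ holds for all }b'\ne a\text{ of the colour of }b\}.
\]
A set is \emph{plain} if it is contained in some core. A \emph{punctured row} is a set $\psi[a]\setminus\{a\}$.
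\end{definition}

By definition, $Y\not\subseteq\core(a)$ holds iff one of the following does.
\begin{enumerate}[label=(N\arabic*),leftmargin=3em]
\item $a$ is a king and $\neg\psi(a,b)$ for some $b\in Y$.
\item $a$ is not a king, $a\in Y$ and $\neg\psi(a,a)$.
\item $a$ is not a king, and $\neg\psi(a,u)$ for some $u\ne a$ that has the colour of an element of $Y\setminus\{a\}$.
\end{enumerate}

\begin{lemma}\label{lem:test}
If some structure has a row $\psi[a]$ that is not plain, then some finite structure has one. Whether this is the case can be decided in $\NEXP$. The same holds for punctured rows.
\end{lemma}

\begin{proof}
Equality of colours is expressed by a formula $x\sim y$ of polynomial size, and $x$ is a king iff $\forall y\,(x\sim y\to x=y)$. Let $Y$ be a new unary symbol and put
\begin{align*}
Y_1(y)&:=\exists x\,\big(Y(x)\wedge x\sim y\big),\\
Y_2(y)&:=\exists x\,\big(Y(x)\wedge x\sim y\wedge\exists y\,(Y(y)\wedge x\sim y\wedge x\ne y)\big).
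\end{align*}
Then $y$ has the colour of an element of $Y\setminus\{x\}$ iff $Y_2(y)\vee\big(Y_1(y)\wedge\neg(Y(x)\wedge x\sim y)\big)$. So an $\FO$ sentence of polynomial size can say that $Y$ is a row (or a punctured row) and that every element satisfies one of (N1)--(N3). Apply Theorem~\ref{thm:known}a).
\end{proof}

Next we describe how to enlarge a structure without disturbing $\psi$.

\begin{definition}
Let $\mA$ be a substructure of $\mB$ and let $h\colon B\to A$ be the identity on $A$. We call the elements of $A$ \emph{old} and the others \emph{new}. A pair $(u,v)$ of distinct elements of $B$ \emph{imitates} a pair $(a,b)$ of distinct elements of $A$ if $a$ and $b$ have the colours in $\mA$ of $h(u)$ and $h(v)$, and the two pairs satisfy the same atoms $E(x,y)$ and $E(y,x)$. We call $\mB$ a \emph{copy extension} if
\begin{enumerate}
\item for every new $u$, the element $h(u)$ is not a king and satisfies the same one-variable atoms as $u$,
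\item for every new $u$ and old $a\ne h(u)$, the pair $(u,a)$ imitates $(h(u),a)$, and
\item every pair of distinct elements of $B$ imitates some pair.
\end{enumerate}
\end{definition}

As kings are not copied, for any distinct $u,v$ there are distinct old elements with the colours of $h(u)$ and $h(v)$. To define a copy extension it therefore suffices to name the new elements and to prescribe imitations for some pairs of them. The remaining pairs can always be filled in.

\begin{lemma}\label{lem:copy}
In a copy extension every $u$ has the colour of $h(u)$, and the kings are those of $\mA$. Further, $\mB\models\psi(u,u)$ iff $\mA\models\psi(h(u),h(u))$. If $(u,v)$ imitates $(a,b)$, then $\mB\models\psi(u,v)$ iff $\mA\models\psi(a,b)$.
\end{lemma}

\begin{proof}
We prove the two equivalences for all subformulas of $\psi$ by induction. The statements about colours and kings then follow. Atoms and connectives are immediate. By symmetry and duality it remains to treat $\exists y\,\eta$. Its truth at an element of $\mA$ depends only on the colour, so we have to show that it holds at $u$ in $\mB$ iff it holds at $h(u)$ in $\mA$.

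Let $a$ be a witness for $h(u)$. If $a=h(u)$, then $u$ is a witness for $u$. Otherwise $(u,a)$ imitates $(h(u),a)$, and $a$ is a witness for $u$. Conversely, let $v$ be a witness for $u$. If $v=u$, then $h(u)$ is a witness for itself. Otherwise $(u,v)$ imitates some $(a,b)$. Then $\exists y\,\eta$ holds at $a$, which has the colour of $h(u)$.
\end{proof}

The following lemma is the central step. One row that is not plain lets us embed any bipartite graph into $\psi$. It also provides a set that only the intended elements can cover.

\begin{lemma}\label{lem:gadget}
Suppose that some structure has a row that is not plain. Let $I,J$ be nonempty sets and $L\subseteq I\times J$. Then there is a structure $\mB$ with pairwise distinct elements $z_i$ $(i\in I)$ and $b_j$ $(j\in J)$, a set $C$ containing none of them, and elements $d_i$ $(i\in I)$ different from all $b_j$, such that
\begin{enumerate}
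\item $\psi(z_i,b_j)$ holds iff $(i,j)\in L$,
\item $C\cup\{d_i\}\subseteq\psi[z_i]$ for all $i$, and
\item if $C\cup\{d_i\}\subseteq\psi[w]$ for some $i$, then $w\in Z:=\{z_k\mid k\in I\}$.
\end{enumerate}
The structure $\mB$ is finite if $I$ and $J$ are, and countable if they are.
\end{lemma}

\begin{proof}
We distinguish two cases, and in each we choose a finite $\mA$ by Lemma~\ref{lem:test}.
\begin{itemize}[itemsep=0pt]
\item \emph{Case 1.} Some structure has a punctured row that is not plain. Let $Y=\psi[z]\setminus\{z\}$ be such a set in $\mA$.
\item \emph{Case 2.} All punctured rows of all structures are plain. Let $Y=\psi[z]$ be a row of $\mA$ that is not plain. Then $z\in Y$.
\end{itemize}
In both cases $Y\subseteq\psi[z]$ and $Y\not\subseteq\core(z)$, so (N3) holds for $z$. Thus $z$ is not a king, and there are $b^+,b^-\neq z$ of the same colour with $\psi(z,b^+)$ and $\neg\psi(z,b^-)$. They are not kings, and $b^-\notin Y$.

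The structure $\mB$ is a copy extension of $\mA$. It has new elements $z_i$ and $b_j$ with $h(z_i)=z$ and $h(b_j)=b^-$. The pair $(z_i,b_j)$ imitates $(z,b^+)$ if $(i,j)\in L$, and $(z,b^-)$ otherwise. This gives a). In addition there is a new element $u^*$ with $h(u^*)=u$ for each $u$ in a set $M$ that depends on the case. We put
\[
C=(Y\setminus\{z\})\cup\{u^*\mid u\in M\}.
\]

\emph{Case 1.} Let $M$ be the set of non-kings that have the colour of an element of $Y$. For $u,v\in M$ we prescribe that
\begin{itemize}[itemsep=0pt]
\item $(u^*,v^*)$ imitates $(u,v)$ if $u\ne v$,
\item $(b_j,u^*)$ imitates $(b^-,u)$ if $u\ne b^-$, and
\item $(z_i,u^*)$ imitates $(z,b)$ for some $b\in Y$ of the colour of $u$.
\end{itemize}
Let all $d_i$ be one fixed element of $Y$. Then b) follows from Lemma~\ref{lem:copy}.

For c) let $w\notin Z$ and $a=h(w)$. We find an element of $C$ outside $\psi[w]$. Since $Y$ is not plain, $a$ satisfies one of (N1)--(N3). Under (N1) we have $w=a$, and $\psi[w]$ omits an element of $Y$. Under (N2) we have $a\ne b^-$, so $w\in\{a,a^*\}\subseteq C$, and $\neg\psi(w,w)$ holds. Under (N3) take the element $u\ne a$ given there. If $u$ is a king, then $u\in Y\subseteq C$ and $(w,u)$ imitates $(a,u)$. Otherwise $u\in M$, and $(w,u^*)$ imitates $(a,u)$, whether $w$ is old, is $a^*$, or is some $b_j$. So $\psi[w]$ omits $u$ or $u^*$, respectively.

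\emph{Case 2.} Let $M$ be the set of non-kings in $Y\setminus\{z\}$, let $(z_i,u^*)$ imitate $(z,u)$, and put $d_i=z_i$. Since $\psi(z,z)$ holds, b) again follows from Lemma~\ref{lem:copy}.

For c) suppose that $W:=C\cup\{z_i\}$ is contained in $\psi[w]$ for some $w\notin Z$. Note that $h(W)=Y$. For a king $k$ we have $\psi(k,u)$ in $\mB$ iff $\psi(k,h(u))$ in $\mA$. Hence no king's row in $\mB$ contains a set that $h$ maps onto $Y$, because $Y$ is not plain. In particular $w$ is not a king. If $w\in W$, then $w$ is one of $u,u^*$ for some $u\in M$, and the other one lies in $W$ too. So in any case $h(W\setminus\{w\})=Y$.

The set $W\setminus\{w\}$ lies in a punctured row of $\mB$. By the assumption of Case~2 it is contained in $\core(v)$ for some $v\in B$, and we have just seen that $v$ cannot be a king. Let $a=h(v)$. We show that $Y\subseteq\core(a)$ in $\mA$, which is a contradiction. Let $b\in Y$, say $b=h(u)$ with $u\in W\setminus\{w\}$.

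If $b\ne a$, then $u\ne v$. So $\psi(v,b')$ holds for all $b'\ne v$ of the colour of $b$. For old $b'\ne a$ the pair $(v,b')$ imitates $(a,b')$. Hence $b\in\core(a)$.

If $b=a$, we need $\psi(a,a)$. This is true for $a=z$. Otherwise $a\in M$, and $v\in\{a,a^*\}\subseteq W$ because $b^-\notin Y$. Now either $v=w$ and $v\in W\subseteq\psi[w]$, or $v\in W\setminus\{w\}\subseteq\core(v)$. Both give $\psi(v,v)$, and therefore $\psi(a,a)$.
\end{proof}

\begin{theorem}\label{thm:char}
A scope is tame iff all its rows in all structures are plain. The set $\Tame$ is $\coNEXP$-complete.
\end{theorem}

\begin{proof}
Suppose that all rows are plain, so that the covered sets are the plain sets. Call $a$ \emph{full} on a colour $c$ if $\psi(a,b)$ holds for all $b\ne a$ of colour $c$. Put two elements into the same part if they have the same colour, are full on the same colours and lie in the rows of the same kings. The number of parts is bounded in terms of $|\Gamma|$. A permutation $\pi$ that respects the parts fixes every king and maps its row onto itself. For every other $a$ it maps $\core(a)$ onto $\core(\pi(a))$, since the truth of $\psi(a,a)$ depends only on the colour. So $\psi$ is tame.

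Now suppose that some row is not plain, and let $N$ be given. Apply Lemma~\ref{lem:gadget} with $I=\{0,\dots,N\}$ and $J=I\times\{0,1\}$, where $L$ joins $i$ to $(i,0)$ and $(i,1)$. In any partition into $N$ parts, two elements $b_{i,0}$ and $b_{k,0}$ with $i\neq k$ share a part. Their transposition maps the covered set $C\cup\{d_i,b_{i,0},b_{i,1}\}$ to $C\cup\{d_i,b_{k,0},b_{i,1}\}$, which is not covered. So $\psi$ is wild.

The upper bound now follows from Lemma~\ref{lem:test}. For hardness let $\chi$ be an $\FO$ sentence and let $\chi^U$ be its relativization to a new symbol $U$. Consider the scope $\exists x\,U(x)\wedge\chi^U\wedge E(x,y)$ with $E$ new. If $\chi$ is unsatisfiable, only the empty set is covered, and the scope is tame. Otherwise we interpret $U$ by a model of $\chi$ and choose $E$ freely on further elements. The transposition argument shows that the scope is wild.
\end{proof}

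\section{Satisfiability is undecidable for wild scopes}

As in \cite{KKLV11}, we reduce from tiling problems and use a slashed quantifier to close the squares of a grid. However, Lemma~\ref{lem:gadget} only controls $\psi$ between two disjoint sets, so a covering element cannot itself be a grid point. We therefore give every grid point a \emph{cell} that records the point and its four neighbours. Let $e_1,e_2$ be the unit vectors and $K=\{0,\pm e_1,\pm e_2\}$.

\begin{theorem}\label{thm:wild}
Let $\psi$ be wild. For sentences $\theta\wedge\sigma_\psi$ with $\theta\in\D$, satisfiability is $\Pi^0_1$-complete and finite satisfiability is $\Sigma^0_1$-complete. The same holds for $\D[\Psi]$ whenever $\psi\in\Psi$. No $\ESO(\FOC)$ sentence is equivalent to $\sigma_\psi$ on finite structures.
\end{theorem}

\begin{proof}
The upper bounds follow from the translation into $\ESO$. For the lower bounds let $T$ be a set of tiles. We use new binary symbols $H,V,R$, new unary symbols $G,Z,C,D$, and new unary symbols for the tiles and for the \emph{positions} in $\Z_3^2$. Elements of $G$ are \emph{points} and elements of $Z$ are \emph{cells}. A cell $z$ \emph{contains} a point $g$ if $\psi(z,g)$ holds. The sentence $\theta_T$ says the following.
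\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item $G$ is nonempty and disjoint from $Z$. Every element $a$ has exactly one position $\pos(a)$ and every point has exactly one tile. The relations $H$ and $V$ join points to points, and every point has a successor and a predecessor in each. An $H$-edge adds $e_1$ to the position, a $V$-edge adds $e_2$, and tiles match along edges.
\item If $z$ contains $g$, then $\pos(g)\in\pos(z)+K$.
\item A cell contains at most one point of each position. A point is contained in at most one cell of its own position.
\item For a point $g$, the row $R[g]$ includes $g$ and all its successors and predecessors. For a cell $z$, the row $R[z]$ includes the points contained in $z$ whose position is $\pos(z)+e_1$ or $\pos(z)+e_2$, and it includes some point of position $\pos(z)+e_1+e_2$.
\item For $a\in G\cup Z$, the row $R[a]$ includes $C$ and meets $D$. For $w\notin Z$, the row $\psi[w]$ omits an element of $C$ or is disjoint from $D$.
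\end{enumerate}
Condition (G3) is a conjunction of sentences $\forall x\forall y\,(\alpha\to\dep(x,y))$ with $\alpha\in\FO$. All other conditions are in $\FO$. Let $\phi_T=\theta_T\wedge\sigma_\psi$.

First let $T$ tile $I$, where $I$ is $\Z^2$ or a torus $\Z_m^2$. We may assume that $3$ divides $m$. By Theorem~\ref{thm:char} we can apply Lemma~\ref{lem:gadget} with $J=I$ and $L=\{(i,j)\mid j-i\in K\}$. Let the points be the $b_j$, with the edges and tiles of $I$. Let the cells be the $z_i$ and let $D=\{d_i\mid i\in I\}$. The elements $b_i$ and $z_i$ get position $i$ modulo $3$, and all others get position $0$. With $k=i+e_1+e_2$ put
\[
R[b_i]=C\cup\{d_i\}\cup\{b_j\mid j\in i+K\},\qquad
R[z_i]=C\cup\{d_k,\,b_{i+e_1},\,b_{i+e_2},\,b_k\},
\]
and let all other rows be empty. These two rows are contained in $\psi[z_i]$ and $\psi[z_k]$, respectively. Conditions (G1)--(G4) hold by construction, and (G5) holds by part c) of the lemma. So $\phi_T$ has a countable model, which is finite if $I$ is.

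Conversely, consider any model of $\phi_T$. By (G5) and $\sigma_\psi$, the $R$-row of each point and of each cell is covered by a cell. Note that in $\Z_3^2$ the set $c+K$ consists of the positions that share a coordinate with $c$, so it determines $c$.

Let $g$ be a point. The row $R[g]$ includes points of all five positions in $\pos(g)+K$. By (G2) a cell covering it has position $\pos(g)$. By (G3) it is the only cell of that position containing $g$, and we call it $z(g)$. It contains all successors and predecessors of $g$. So (G1) and (G3) show that $H$ and $V$ are permutations of $G$.

Let $p=H(g)$ and $q=V(g)$. By (G4), the row $R[z(g)]$ includes $p$, $q$ and a point $r$ of position $\pos(g)+(1,1)$. Let $z'$ be a cell covering this row. The only position that shares a coordinate with each of $(1,0)$, $(0,1)$ and $(1,1)$ is $(1,1)$. Hence $\pos(z')=\pos(r)$ by (G2), and so $z'=z(r)$. Therefore $z'$ contains $V^{-1}(r)$. This point has the position of $p$, so it equals $p$ by (G3). In the same way $H^{-1}(r)=q$.

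Thus $H$ and $V$ commute. Placing the tile of $H^iV^j(g)$ at $(i,j)$ gives a tiling of $\Z^2$, and it is periodic if the model is finite. Theorem~\ref{thm:known}b) now yields both lower bounds.

Finally, $\D\le\ESO(\FOC)$ holds effectively by \cite{KKLV11}. If $\sigma_\psi$ had an equivalent in $\ESO(\FOC)$ on finite structures, finite satisfiability of the sentences $\phi_T$ would be decidable by Theorem~\ref{thm:known}a).
\end{proof}

\begin{remark}\label{rem:nested}
If scopes may be arbitrary $\IF$ formulas, then it is undecidable whether a scope gives a decidable logic. Take the scope $\phi_T\wedge E(x,y)$, where $\phi_T$ is as above and $E$ is new. If $T$ has no tiling, the slashed formula holds only in the empty team, and the logic is just $\D$. Otherwise $\phi_T$ has a countably infinite model. So have the satisfiable sentences in the reduction for the wild scope $E(x,y)$, which we write with symbols not in $\phi_T$. That reduction therefore stays correct when the scope in \eqref{eq:sigma} is replaced by $\phi_T\wedge E(x,y)$.
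\end{remark}

\subsection{Satisfiability without equality}\label{sec:noeq}

The reductions above and in \cite{KKLV11} use equality or dependence atoms. For the scope $E(y,x)$ neither is needed.

\begin{theorem}\label{thm:noeq}
Consider equality-free $\IF$ over a vocabulary $\tau$.
\begin{enumerate}
\item If $\tau$ has a binary symbol, then satisfiability is $\Pi^0_1$-complete and finite satisfiability is $\Sigma^0_1$-complete, already for sentences with one slashed quantifier.
\item Otherwise the two problems coincide and are decidable.
\end{enumerate}
\end{theorem}

\begin{proof}
a) We first allow unary symbols besides the binary symbol $E$. Given $T$, we state in $\FO$ that $G$ is nonempty and that each of its elements has exactly one position in $\Z_3^2$ and one tile. Every $E$-edge that starts in $G$ ends in $G$ and adds $e_1$ or $e_2$ to the position. We call it horizontal or vertical accordingly, and the tiles must match along it. Every element of $G$ has successors of both kinds. We add
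\[
\forall x\forall y\,\big(G(x)\wedge E(x,y)\to\exists x/\{y\}\,E(y,x)\big).
\]
A tiling of $\Z^2$, or of a torus whose side is divisible by $3$, gives a model.

Conversely, in any model all successors of $g\in G$ have a common successor $r(g)$. Its position lies in $\pos(g)+\{2e_1,e_1+e_2\}$ and in $\pos(g)+\{e_1+e_2,2e_2\}$. So $r(g)$ is a vertical successor of each horizontal successor of $g$, and vice versa. Map the two axes of $\mathbb N^2$ to a horizontal and a vertical path with the same start, and continue by
\begin{equation}\label{eq:diag}
f(i+1,j+1)=r(f(i,j)).
\end{equation}
The map $f$ preserves both kinds of edges and so induces a tiling.

If $G$ is finite, then $f(i,j)=f(i+k,j-k)$ for some $i,j$ and $k\ge1$. Take the values of $f$ on the staircase between these two points that runs on the antidiagonals with coordinate sums $i+j$ and $i+j-1$. Repeat them with period $(k,-k)$ along both antidiagonals of $\Z^2$, and fill the half-plane above by \eqref{eq:diag}. Since $r^m=r^{2m}$ for some $m\ge1$, the resulting tiling has the periods $(k,-k)$ and $(m,m)$ beyond some antidiagonal. Hence $T$ has a periodic tiling.

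It remains to remove $G$ and the other unary symbols $P_1,\dots,P_s$. Write $y\prec x$ for $E(y,x)\wedge\neg E(x,y)$, and define
\[
M_1(x):=E(x,x)\wedge\neg\exists y\,(y\prec x),\qquad
M_{i+1}(x):=E(x,x)\wedge\exists y\,(M_i(y)\wedge y\prec x).
\]
Replace $G(x)$ by $\neg E(x,x)$ and $P_i(x)$ by $\exists y\,(M_i(y)\wedge E(y,x))$. A model of the new sentence defines a model of the old one. For the converse, add to the model obtained from a tiling a path $m_1,\dots,m_s$ with a loop at each vertex, and edges from $m_i$ to all elements of $P_i$. Then $M_i$ defines $\{m_i\}$, and the new sentence holds.

b) We use Skolemization as in \cite{MSS11}. By downward closure, the new value of $x$ in $\exists x$ and $\exists x/\{x\}$ may be taken to be a function of $y$. In $\exists x/\{y\}$ it is a function of the old value of $x$, and in $\exists x/\{x,y\}$ it is constant. Eliminate the existential quantifiers from the inside out by substituting such terms. Use a new symbol for each occurrence and rename bound variables as needed. By induction, a team satisfies a formula iff the new symbols can be interpreted so that all its pairs satisfy the resulting first-order formula. At a disjunction one splits the team according to which disjunct holds. The constants can be replaced by existentially quantified variables, and then Theorem~\ref{thm:known}d) applies.
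\end{proof}

\section{Satisfiability is decidable for tame scopes}

We extend the translation of \cite{KKLV11}. For a tame scope it is enough to find a core that contains each row of the team, and a core can be described by unary information and one pointer.

\begin{theorem}\label{thm:upper}
Let $\Psi\subseteq\Tame$. Every sentence of $\D[\Psi]$ has an equivalent in $\ESO(\FOC)$ that is computable in exponential time, and in polynomial time if $\Psi$ is finite. Hence $\Sat(\D[\Psi])$ and $\FinSat(\D[\Psi])$ are in $\NEEXP$, and they are $\NEXP$-complete if $\Psi$ is finite.
\end{theorem}

\begin{proof}
Regard the slashed formulas as atoms. For each occurrence of a subformula we quantify a binary symbol $X$ for its team, and we require the team of the whole sentence to be nonempty. Let $X_1,X_2$ be the symbols of the immediate subformulas. Up to symmetry, we add the following conditions, universally closed:
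\begin{center}
\begin{tabular}{ll@{\qquad\quad}ll}
literal $\alpha$ & $X(x,y)\to\alpha$ & $\wedge$ & $X(x,y)\to X_1(x,y)\wedge X_2(x,y)$\\
$\dep(x,y)$ & $\exists^{\le1}y\,X(x,y)$ & $\vee$ & $X(x,y)\to X_1(x,y)\vee X_2(x,y)$\\
$\dep(x)$ & $\exists^{\le1}x\,\exists y\,X(x,y)$ & $Qx$ & $X(x,y)\to Qx\,X_1(x,y)$
\end{tabular}
\end{center}
Here $Q\in\{\exists,\forall\}$. These conditions are correct by downward closure.

For an occurrence of $\exists x/\{y\}\,\psi$ we quantify a binary symbol $F$ and unary symbols $K_c,Q_c$ for every colour $c\subseteq\Gamma$. Let $c(x)$ be the formula saying that $x$ has colour $c$. We add the universal closures of $\exists^{=1}y\,F(x,y)$ and, for all $c$, of
\begin{align*}
K_c(x)&\to\exists^{=1}y\,c(y),\\
K_c(x)\wedge X(x,y)&\to\exists x\,\big(c(x)\wedge\psi(x,y)\big),\\
Q_c(x)\wedge F(x,y)&\to\forall x\,\big(x\ne y\wedge c(x)\to\psi(y,x)\big),
\end{align*}
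together with that of
\[
X(x,y)\wedge\bigwedge_c\neg K_c(x)\to\big(F(x,y)\wedge\psi(y,y)\big)\vee\Big(\neg F(x,y)\wedge\bigvee_c\big(Q_c(x)\wedge c(y)\big)\Big).
\]
Suppose that these hold. If $K_c(a)$ is true for some $c$, then the unique element of colour $c$ covers $X[a]$. Otherwise the $F$-successor of $a$ covers it.

Conversely, suppose that every $X[a]$ is covered. By Theorem~\ref{thm:char} it lies in the core of some $w$. Make $w$ the $F$-successor of $a$. If $w$ is a king of colour $c$, let $K_c(a)$ be true. Otherwise let $Q_c(a)$ be true for the colours $c$ on which $w$ is full. Let all other $K_c(a)$ and $Q_c(a)$ be false. Then the conditions hold.

The conditions for $\psi$ have size exponential in $|\psi|$, which is a constant if $\Psi$ is finite. Dropping the second-order prefix preserves satisfiability and finite satisfiability. The upper bounds thus follow from Theorem~\ref{thm:known}a), and $\NEXP$-hardness is inherited from $\FO$.
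\end{proof}

\subsection{The largest decidable logic}

By Theorems~\ref{thm:wild} and~\ref{thm:upper}, the logic $\D[\Tame]$ contains every decidable logic $\D[\Psi]$. We show that its exponential translation cannot be replaced by a polynomial one.

\begin{theorem}\label{thm:lower}
$\Sat(\D[\Tame])$ and $\FinSat(\D[\Tame])$ are $\NEEXP$-complete.
\end{theorem}

\begin{proof}
We reduce from the problem in Theorem~\ref{thm:known}c). Let $T$, $t_0,\dots,t_{n-1}$ and $N$ be as there. With unary symbols for the bits, $\FO$ formulas of polynomial size can compare and increment numbers of $O(n)$ bits.

A \emph{name} is a tile or a triple $(d,k,v)$ with $d\in\{1,2\}$, $k<2^n$ and $v\in\{0,1\}$. The triple stands for ``bit $k$ of coordinate $d$ is $v$''. We call $(d,k,0)$ and $(d,k,1)$ \emph{opposite}. Elements of a unary symbol $\Lambda$ are \emph{letters}. An $\FO$ sentence $\eta$ of polynomial size says that each letter carries one name and each name is carried by exactly one letter. We identify letters with their names. Elements of a unary symbol $P$ are \emph{points}, and a point $p$ \emph{holds} a letter $\ell$ if $E(p,\ell)$. Let $\mathrm{opp}(x,y)$ say that $x$ and $y$ are opposite letters. We use the scopes
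\begin{align*}
\psi_1&:=\eta\wedge P(x)\wedge\Lambda(y)\wedge E(x,y),\\
\psi_2&:=\eta\wedge\Lambda(x)\wedge\big(\mathrm{opp}(x,y)\vee(P(y)\wedge\neg E(y,x))\big).
\end{align*}
Both are tame. If $\eta$ fails, only the empty set is covered. If $\eta$ holds, the number of letters is fixed. For $\psi_1$ we then make each letter a part of its own. For $\psi_2$ we partition by membership in the rows of the letters.

A point \emph{represents} $(i,j,t)$ if it holds the tile $t$ and the letters for all bits of $i$ and $j$. Our sentence states $\eta$, that $P$ and $\Lambda$ are disjoint, and the following.

\emph{There are at most $N^2$ points.} The elements of a unary symbol $W$ carry levels $0,\dots,2^{n+1}$. At most one has level $0$, and every point is an element of $W$ of level $2^{n+1}$. Let $\mathrm{up}(x,y)$ say that $y\in W$ has level one less than $x$, and let $W^+(x)$ say that $x\in W$ has positive level. We require
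\[
\forall x\,\Big(W^+(x)\to\exists y\,\big(\mathrm{up}(x,y)\wedge(\dep(y,x)\vee\dep(y,x))\big)\Big).
\]
So each level has at most twice as many elements as the previous one, and $|P|\le2^{2^{n+1}}=N^2$.

\emph{No point holds two tiles or two opposite letters.} The first is an $\FO$ condition. For the second we require, for each letter $\ell$ that is not a tile, that $\psi_2$ covers the set consisting of $\ell$ and the points holding $\ell$. This takes one sentence of the form \eqref{eq:sigma} with an $\FO$ formula in place of $R$. Only the letter opposite to $\ell$ can cover this set, and it does so iff no point holds both. Consequently a point represents at most one triple, and if it does, it holds no further letters.

\emph{The initial condition holds.} Some point represents $(0,0,t_0)$, and a point that represents $(i,0,t)$ with $i<n$ has $t=t_i$. This is an $\FO$ condition of polynomial size.

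\emph{Neighbours exist.} For $d\in\{1,2\}$, each point $p$ carries the least $k$ such that $p$ holds $(d,k,0)$, or $2^n$ if there is none. Call this number $k_d(p)$. For a new symbol $R_d$ we require that $R_d[p]$ includes
\begin{itemize}[itemsep=0pt]
\item the letters $(d,k,0)$ with $k<k_d(p)$, and $(d,k_d(p),1)$ if $k_d(p)<2^n$,
\item all letters held by $p$ of the form $(d,k,v)$ with $k>k_d(p)$ or of the form $(3-d,k,v)$, and
\item for each tile held by $p$, some tile that may follow it in direction $e_d$.
\end{itemize}
These are $\FO$ conditions. Finally, we require that $\psi_1$ covers all rows of $R_1$ and $R_2$. Thus, if $p$ represents $(i,j,t)$, then some point represents the neighbour $(i,j)+e_d$ in $\Z_N^2$ with a matching tile.

In any model it follows by induction that every square of $\Z_N^2$ is represented by some point. As $|P|\le N^2$, it is represented by exactly one. The tiles of these points therefore form a tiling as required. Conversely, such a tiling gives a finite model, which consists of the letters and a complete binary tree with one leaf for each square. The upper bound is Theorem~\ref{thm:upper}.
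\end{proof}

\section{Validity is as hard as in second-order logic}\label{sec:val}

For validity there is no border between $\D$ and $\IF$. We write a $\D$ sentence saying that the structure either fails to describe a certain infinitary propositional formula, or describes a satisfiable one. Detecting defects of an encoding with dependence atoms is the method of \cite{KKV16}, where the encoded objects are grids. Choosing literals consistently by a dependence atom is familiar from model-checking lower bounds such as those in \cite[Section~4.2]{Loh12}.

\begin{lemma}\label{lem:patterns}
Let $U,V,\alpha_i,\beta_i$ be $\FO$ formulas. On structures in which $U$ and $V$ define disjoint sets, the following are expressible by $\D$ sentences whose only dependence atoms are constancy atoms:
\begin{enumerate}
\item there are $u\in U$ and $v\in V$ with $\bigwedge_i\exists w\,(\alpha_i(u,w)\wedge\beta_i(v,w))$;
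\item there are $u\in U$ and $v\in V$ with $\forall w\,(\alpha_1(u,w)\vee\beta_1(v,w))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we state that $U$ and $V$ are nonempty. For a) we add
\begin{multline*}
\forall x\Big(U(x)\vee V(x)\to\exists y\Big(\big((U(x)\wedge U(y)\wedge\dep(y))\vee(V(x)\wedge V(y)\wedge\dep(y))\big)\\
\wedge\bigwedge_i\exists x\,\big(\dep(x)\wedge(U(y)\to\alpha_i(y,x))\wedge(V(y)\to\beta_i(y,x))\big)\Big)\Big).
\end{multline*}
The first line says that the team is $(U\times\{u\})\cup(V\times\{v\})$ for some $u\in U$ and $v\in V$. Each conjunct in the second line then asks for one element $w$ that serves both $u$ and $v$. For b) we add
\[
\forall x\,\Big(\exists y\,\big(\dep(y)\wedge U(y)\wedge\alpha_1(y,x)\big)\vee\exists y\,\big(\dep(y)\wedge V(y)\wedge\beta_1(y,x)\big)\Big).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:val}
The validity problems of $\D$, of every $\D[\Psi]$ and of $\IF$ are many-one equivalent to the validity problem of second-order logic. Their finite validity problems are $\Pi^0_1$-complete. Hardness holds for $\D$ sentences in which all dependence atoms except for one occurrence are constancy atoms.
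\end{theorem}

\begin{proof}
The upper bounds follow from the translation into $\ESO$. By Theorem~\ref{thm:known}e) and Trakhtenbrot's theorem, it suffices to compute from a relational $\ESO$ sentence $\Phi$ a $\D$ sentence $\Theta$ that is valid iff $\Phi$ is, and finitely valid iff $\Phi$ is.

Call the free relation symbols of $\Phi$ \emph{input symbols}. We may assume that $\Phi$ has no equality. To achieve this, replace equality by a new input symbol $\approx$. Let the new first-order part say that if $\approx$ is a congruence for the input symbols, then it is one for the quantified symbols and the old first-order part holds. By quantifying further symbols for the subformulas we may also assume that
\[
\Phi=\exists S_1\dots\exists S_m\bigwedge_{\kappa}\forall x_1\dots\forall x_k\,\exists x_0\;\kappa .
\]
Here $\kappa$ ranges over finitely many disjunctions of literals, and all symbols have positive arity.

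We use unary symbols for the following \emph{sorts}: \emph{objects}; \emph{atom nodes} for each relation symbol of $\Phi$; \emph{literal nodes} for each relation symbol and each sign; and \emph{clause nodes} for each $\kappa$. The arity of an atom or literal node is that of its symbol, and clause nodes have arity $k$. A further unary symbol \emph{marks} some atom nodes. We use binary symbols $\pi_1,\pi_2,\dots$, $\mathrm{Base}$, and $L_\lambda$ for each occurrence $\lambda$ of a literal in some $\kappa$. A structure is \emph{proper} if the following conditions hold.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em,start=0]
\item The sorts are disjoint and there is an object. Each node has a $\pi_i$-successor for each $i$ up to its arity, and all these successors are objects. The relation $\mathrm{Base}$ leads from literal nodes to atom nodes of the same symbol, and each literal node has a base. For $\lambda$ in $\kappa$, the relation $L_\lambda$ leads from clause nodes for $\kappa$ to literal nodes with the symbol and sign of $\lambda$.
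\item Each node has only one $\pi_i$-successor for each $i$ up to its arity, called its $i$th \emph{coordinate}. An atom node is a base of at most one literal node of each sign.
\item A literal node has the same coordinates as each of its bases. If $L_\lambda(c,\ell)$ holds and the $j$th argument of $\lambda$ is $x_i$ with $i\ge1$, then the $j$th coordinate of $\ell$ is the $i$th coordinate of $c$.
\item Two atom nodes for the same input symbol with the same coordinates are both marked or both unmarked.
\item For each clause node $c$ for $\kappa$, each $\lambda$ in $\kappa$ and each object $a$, there is an $\ell$ with $L_\lambda(c,\ell)$ and with $\pi_j(\ell,a)$ for all $j$ such that the $j$th argument of $\lambda$ is $x_0$.
\end{enumerate}
Condition (P0) is in $\FO$. Given (P0), the failure of (P1)--(P4) is a finite disjunction of statements from Lemma~\ref{lem:patterns}, as follows.
\begin{itemize}[itemsep=1pt]
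\item A second $i$th coordinate exists iff some node $u$ and object $v$ satisfy
\[\exists w\,(\pi_i(u,w)\wedge v=w)\wedge\exists w\,(\pi_i(u,w)\wedge v\ne w).\]
The second half of (P1) is treated in the same way, with $u$ an atom node and $v$ a literal node of the given sign.
\item A violation of (P2) has the form $\exists w\,(E(u,w)\wedge v=w)\wedge\exists w\,(\pi_i(u,w)\wedge\neg\pi_j(v,w))$, where $E$ is $\mathrm{Base}$ or some $L_\lambda$.
\item A violation of (P3) consists of a marked $u$ and an unmarked $v$ for the same input symbol with $\bigwedge_i\exists w\,(\pi_i(u,w)\wedge\pi_i(v,w))$.
\item A violation of (P4) consists of a clause node $u$ and an object $v$ such that $\forall w\,\big(\neg L_\lambda(u,w)\vee\neg\bigwedge_j\pi_j(w,v)\big)$, with $j$ as in (P4).
\end{itemize}
So some sentence $\Delta\in\D$ with constancy atoms only is true exactly in the improper structures.

Let $\mathrm{Cl}(x)$ say that $x$ is a clause node. Let $\mathrm{ok}(x,y)$ say that if $x$ is an atom node for an input symbol, then $x$ is marked iff $y$ is a positive literal node. We put $\Theta=\Delta\vee\Sigma$, where
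\[
\Sigma:=\forall x\,\Big(\mathrm{Cl}(x)\to\exists y\,\Big(\bigvee_\lambda L_\lambda(x,y)\wedge\exists x\,\big(\mathrm{Base}(y,x)\wedge\mathrm{ok}(x,y)\wedge\dep(x,y)\big)\Big)\Big).
\]

Let $\Phi$ be valid and consider a proper structure. On its objects, let an input symbol hold of a tuple iff some marked atom node for this symbol has these coordinates. Choose $S_1,\dots,S_m$ as witnesses for $\Phi$ in this structure. Call a literal node \emph{true} if the literal given by its symbol, sign and coordinates is true. For every clause node $c$ for $\kappa$, some literal $\lambda$ of $\kappa$ is true at the coordinates of $c$ and some value of $x_0$. By (P2) and (P4), $c$ has a true $L_\lambda$-successor. Choose it for $y$, and choose one of its bases for $x$. Then $\mathrm{ok}$ holds by (P2) and (P3). Two true literal nodes with a common base have the same symbol and coordinates, hence the same sign, and so they are equal by (P1). Thus $\dep(x,y)$ holds and $\Sigma$ is true. Hence $\Theta$ is valid.

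Now let $\Phi$ be false in $\mA$. Build the proper structure whose objects are the elements of $\mA$ and which has exactly one node for each atom, literal and clause with coordinates from $A$. Mark the input atoms that are true in $\mA$. Let $L_\lambda$ join each clause node to the instances of $\lambda$ at its coordinates, for all values of $x_0$. Suppose that $\Sigma$ is true. By $\dep(x,y)$, no two of the chosen literal nodes are complementary. By $\mathrm{ok}$, the chosen input literals are true in $\mA$. Let $S_i$ hold of a tuple iff the corresponding positive literal was chosen. Then all chosen literals are true, and so $\Phi$ holds in $\mA$, a contradiction. Hence $\Theta$ is false in this structure.

Both directions turn finite structures into finite structures, so the reduction also works for finite validity.
\end{proof}

The one remaining dependence atom cannot be avoided. Sentences with constancy atoms only translate effectively into first-order logic \cite{Gal12}, so their validity problem is in $\Sigma^0_1$.

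\section{Conclusion}

Among the logics $\D[\Psi]$, decidability of satisfiability, decidability of finite satisfiability, translatability into $\ESO(\FOC)$ and tameness of $\Psi$ are all equivalent. Table~\ref{tab:results} collects the complexity results. For the logics in its first five rows, validity has the degree of second-order validity. In particular it is not arithmetical, and none of these logics has an effective complete proof system.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|l}
\textbf{Logic} & \textbf{\Sat{} / \FinSat} & \textbf{Reference}\\\hline
$\D$ & $\NEXP$ & \cite{KKLV11,Loh12}\\
$\D[\Psi]$, $\Psi$ finite and tame & $\NEXP$ & Theorem~\ref{thm:upper}\\
$\D[\Tame]$ & $\NEEXP$ & Theorem~\ref{thm:lower}\\
$\D[\Psi]$, $\Psi$ with a wild scope & $\Pi^0_1$ / $\Sigma^0_1$ & Theorem~\ref{thm:wild}\\
$\IF$ & $\Pi^0_1$ / $\Sigma^0_1$ & \cite{KKLV11,Loh12}\\
$\IF$ without equality, one slash, one binary symbol & $\Pi^0_1$ / $\Sigma^0_1$ & Theorem~\ref{thm:noeq}
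\end{tabular}
\caption{Complexity of satisfiability. All entries are completeness results.}
\label{tab:results}
\end{table}

Three questions are not settled here. First, Remark~\ref{rem:nested} rules out a decidable criterion for arbitrary $\IF$ scopes, but not for scopes from $\D$. Second, the proof of Theorem~\ref{thm:wild} uses dependence atoms in (G3), and we have not classified the wild scopes over plain $\FO$. Third, we do not know whether $\IF$ with equality is decidable over the empty vocabulary.

\end{document}
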